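\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Tf}{\textnormal{Tf}}
\newcommand{\cTf}{\widehat{\textnormal{Tf}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\Iso}[1]{\textnormal{(I$_{#1}$)}}
\newcommand{\Dec}[1]{\textnormal{(D$_{#1}$)}}
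\title{Maranda's Theorem for Complete Modules and the Optimal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be an order over a discrete valuation domain $R$ with uniformiser $\pi$, and let $\pi^{k_0}$ be the least power of $\pi$ annihilating $\Ext^1$ on $\Lambda$-lattices. Extending Maranda's theorem, Gregory proved that for $k\geq k_0+1$ reduction modulo $\pi^k$ distinguishes reduced torsion-free pure-injective $\Lambda$-modules and preserves their indecomposability. We remove the hypothesis of pure-injectivity. With the same bound, two arbitrary torsion-free modules have isomorphic reductions exactly when they have isomorphic completions, and direct sum decompositions lift to the completion. The key step is a formula for $k_0$: it is the least $l$ such that $\pi^l\Gamma\subseteq\Lambda$ for some hereditary overorder $\Gamma$.

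We then find the best exponent for each order. For either half of the theorem it is $k_0$ or $k_0+1$, and one explicit lattice decides which. For the group ring of a finite group $G$, in residue characteristic $p$ dividing $|G|$, Maranda's theorem holds modulo $|G|$ if and only if a Sylow $p$-subgroup has order greater than $2$.

As an application, we answer a question of Gregory on direct limits along rays in stable tubes.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a discrete valuation domain with uniformiser $\pi$ and field of fractions $Q$, and let $\Lambda$ be an $R$-order. Write $k_0=k_0(\Lambda)$ for the least $l\geq 0$ such that $\pi^l\Ext^1_\Lambda(L,M)=0$ for all $\Lambda$-lattices $L,M$, and put $k_0=\infty$ if there is no such $l$. As in \cite{Gre}, we call $k_0$ \textbf{Maranda's constant}. It is finite if $Q\Lambda$ is separable. A theorem of Maranda \cite{Mar}, carried over from group rings to orders by Higman \cite{Hig}, says that for $k\geq k_0+1$ a lattice $L$ is determined by $L/L\pi^k$ and that, when $R$ is complete, $L/L\pi^k$ is indecomposable whenever $L$ is (see \cite[\S 30]{CR}).

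Gregory \cite[3.4, 3.5]{Gre} proved both statements, for $Q\Lambda$ separable and with the same bound, for the $R$-torsion-free pure-injective modules $M$ which are reduced, meaning that $\bigcap_n M\pi^n=0$. To our knowledge this is the strongest version so far for modules of infinite rank, and it is the one used in the later paper \cite{Gre24}. It leaves open for which modules, and for which exponents $k$, the theorem is true. We answer both questions.

A module $M$ and its $\pi$-adic completion $\wh M$ have the same reductions, so $\wh M$ is the most that $M/M\pi^k$ could determine. In section \ref{S-functor} we show that it does so.

\medskip

\noindent
{\bfseries Theorem \ref{main}.} {\itshape Let $k\geq k_0+1$ and let $M,N$ be $R$-torsion-free $\Lambda$-modules.
\begin{enumerate}
\item $M/M\pi^k\cong N/N\pi^k$ if and only if $\wh M\cong\wh N$. If $M$ and $N$ are both complete, or both $R$-free, this is equivalent to $M\cong N$.
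\item If $M/M\pi^k=\bigoplus_iX_i$ then there are complete $R$-torsion-free modules $M_i$ such that $M_i/M_i\pi^k\cong X_i$ and $\wh M$ is isomorphic to the completion of $\bigoplus_iM_i$.
\item Suppose that $M$ is complete, or that $R$ is complete and $M$ is $R$-free. If $M$ is indecomposable then so is $M/M\pi^k$.
\end{enumerate}}

\medskip

Reduced pure-injective modules are complete, so this contains Gregory's theorems. Complete modules need not be pure-injective (see \ref{notpi}). The $R$-free modules are the generalised, or large, lattices of \cite{BCK} and \cite{Rump}.

The difficulty is to keep the constant $k_0$, whose definition only involves lattices. In \cite{Gre} the step from lattices to their direct limits is made by algebraic compactness, which we no longer have. Higman's method, by Hochschild cohomology, is insensitive to rank but gives a larger constant: the valuation ring of a finite separable extension of a complete field $Q$ has $k_0=0$, while its Hochschild cohomology is governed by the different. Instead, in section \ref{S-constant}, we compute $k_0$.

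\medskip

\noindent
{\bfseries Theorem \ref{formula}.} {\itshape Maranda's constant is the least $l\geq0$ such that $\pi^l\Gamma\subseteq\Lambda$ for some hereditary overorder $\Gamma$ of $\Lambda$. It is finite if and only if $Q\wh\Lambda$ is semisimple.}

\medskip

That the central conductor of a maximal or hereditary overorder annihilates $\Ext^1$ goes back to Jacobinski \cite{Jac} and Roggenkamp \cite{Rog}; see \cite[\S 29]{CR}. Annihilators of this kind have been computed for group rings \cite{Jac}, for symmetric orders \cite{Fos} and for Gorenstein curve singularities \cite{Ese}. What we add is the converse for an arbitrary order, for which $\Gamma$ has to be chosen with care.

Section \ref{S-optimal} is about the exponent. For $k\geq1$, consider the following statements on complete $R$-torsion-free $\Lambda$-modules.
\begin{enumerate}
\item[\Iso{k}] If $M/M\pi^k\cong N/N\pi^k$ then $M\cong N$.
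\item[\Dec{k}] If $M$ is indecomposable then $M/M\pi^k$ is indecomposable.
\end{enumerate}
They are unaffected by completing $R$, so suppose that $R$ is complete. Both hold for $k>k_0$. For every order and every $k<k_0$, both fail already for lattices (\ref{below}). In particular no exponent works unless $Q\Lambda$ is semisimple. At $k=k_0$ we show that Maranda's theorem survives up to direct summands taken from a finite list. We then construct, in \ref{testlattice}, a lattice $\Theta$ with indecomposable summands $E_1,\ldots,E_s$, of which $E_1,\ldots,E_r$ are the indecomposable $\Gamma$-lattices, and obtain the following finite test.

\medskip

\noindent
{\bfseries Theorem \ref{critical}.} {\itshape Let $1\leq k=k_0<\infty$.
\begin{enumerate}
\item \Dec{k} holds if and only if $E_j/E_j\pi^k$ is indecomposable for all $j\leq s$.
\item \Iso{k} holds if and only if, for each $i\leq r$, some indecomposable summand of $E_i/E_i\pi^k$ is not a summand of $E_j/E_j\pi^k$ for any $j\neq i$. If \Iso{k} fails then it fails for pure-injective modules.
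\item \Iso{k} holds for lattices if and only if the modules $E_i/E_i\pi^k$, $i\leq r$, are linearly independent in the split Grothendieck group of finite length modules.
\end{enumerate}}

\medskip

This also gives the best exponent in each of Gregory's two theorems. It can be strictly larger than the best exponent for lattices (\ref{gap}). For group rings the answer is explicit, and the classical bound can be lowered except in one case.

\medskip

\noindent
{\bfseries Theorem \ref{groups}.} {\itshape Let $R$ have characteristic $0$ and residue characteristic $p$, let $G$ be a finite group of order divisible by $p$, and let $\Lambda=RG$, so that $\pi^{k_0}R=|G|R$. If a Sylow $p$-subgroup of $G$ has order greater than $2$ then \Iso{k_0} and \Dec{k_0} hold. Otherwise \Iso{k_0} fails.}

\medskip

Gregory asked \cite[Question 1]{Gre} whether the completion of the direct limit along a ray in a stable tube of lattices, which she showed to be its pure-injective hull, is indecomposable. She proved this for the $2$-adic group ring of the Klein four group. In section \ref{S-tubes} we prove it in general.

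\section{Preliminaries}\label{S-prelim}

We use \cite{CR} and \cite{Rei} as references for orders. An \textbf{$R$-order} is an $R$-algebra which is free of finite rank over $R$; we impose no condition on $Q\Lambda$. Modules are right modules and ``summand'' means direct summand. A \textbf{lattice} is a $\Lambda$-module $L$ which is free of finite rank over $R$, and it is \textbf{irreducible} if $QL$ is simple. We write $\Tf_\Lambda$ for the category of $R$-torsion-free $\Lambda$-modules.

Let $\wh M:=\varprojlim M/M\pi^n$. We call $M$ \textbf{complete} if $M\to\wh M$ is an isomorphism, and write $\cTf_\Lambda$ for the category of complete modules in $\Tf_\Lambda$. It coincides with $\cTf_{\wh\Lambda}$. If $M\in\Tf_\Lambda$ then $\wh M\in\cTf_\Lambda$ and $\wh M/\wh M\pi^n=M/M\pi^n$, and maps from $M$ to complete modules extend uniquely to $\wh M$. Since $M\pi^n/M\pi^{n+1}\cong M/M\pi$ naturally, a map in $\cTf_\Lambda$ which is an isomorphism modulo $\pi^k$, for some $k\geq1$, is an isomorphism. The $\wh\Lambda$-lattices satisfy the Krull--Schmidt theorem, with local endomorphism rings, and are pure-injective \cite[2.2]{GLT}.

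\begin{lemma}\label{idempotents}
Let $M\in\cTf_\Lambda$ and let $I$ be an ideal of $\End M$ which contains a power of $\pi$ and has a power contained in $\pi\End M$. Then the elements of $1+I$ are invertible and idempotents lift modulo $I$.
\end{lemma}
\begin{proof}
The ideal $\pi^n\End M$ consists of the maps with image in $M\pi^n$, so $\End M$ is $\pi$-adically complete. By hypothesis it is then $I$-adically complete.
\end{proof}

For $X$ finitely generated, let $\Omega X$ be the kernel of a surjection onto $X$ from a finitely generated projective module, taken to be a projective cover if $R$ is complete. It is a lattice. A central element $z$ of $\Lambda$ annihilates $\Ext^1(X,\Omega X)$ if and only if multiplication by $z$ on $X$ factors through a finitely generated free module, and then it annihilates $\Ext^1(X,-)$.

\begin{lemma}\label{completek0}
We have $k_0(\Lambda)=k_0(\wh\Lambda)$. If this number is finite then $Q\wh\Lambda$ is semisimple.
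\end{lemma}
\begin{proof}
Flat base change gives $k_0(\Lambda)\leq k_0(\wh\Lambda)$. Suppose $l:=k_0(\Lambda)$ is finite. A finite length $\wh\Lambda$-module $X$ has a syzygy which is the completion of a $\Lambda$-lattice, so $\pi^l\Ext^2_{\wh\Lambda}(X,-)=0$. Let $L,N$ be $\wh\Lambda$-lattices and $H:=\Ext^1_{\wh\Lambda}(L,N)$. For each $n$, the module $H/\pi^nH$ embeds in $\Ext^2_{\wh\Lambda}(L/L\pi^n,N)$. Hence $\pi^lH\subseteq\bigcap_n\pi^nH=0$. Inverting $\pi$ shows that all extensions of finitely generated $Q\wh\Lambda$-modules split.
\end{proof}

An \textbf{overorder} of $\Lambda$ is an order $\Gamma$ with $\Lambda\subseteq\Gamma\subseteq Q\Lambda$. For $M\in\Tf_\Lambda$ and $J$ an ideal of $\Gamma$, we form $M\Gamma$ and $MJ$ inside $QM$, and we put
\[M^\circ:=\{x\in M\mid x\Gamma\subseteq M\}.\]
This is the largest $\Gamma$-submodule of $M$. A homomorphism $M\to N$ in $\Tf_\Lambda$ extends uniquely to a $Q\Lambda$-linear map $QM\to QN$, which we denote by the same letter. So it respects these three constructions. If $\pi^a\Gamma\subseteq\Lambda$ and $C:=M\Gamma$ then $C\pi^a\subseteq M^\circ\subseteq M\subseteq C$. Whenever $C\pi^a\subseteq M\subseteq C$ in $\Tf_\Lambda$, the completion $\wh M$ is the preimage of $M/C\pi^a$ under $\wh C\to C/C\pi^a$. It follows that $\wh M\Gamma=\wh{M\Gamma}$, and that $M\Gamma$ is complete if $M$ is. Studying $M$ through the pair $M\subseteq M\Gamma$ is the method of Ringel and Roggenkamp \cite{RR}, which Gregory applies to pure-injective modules in \cite{Gre24}.

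An order is \textbf{hereditary} if all its lattices are projective, that is, if its Maranda constant is $0$. Suppose $R$ is complete and $D$ is a finite-dimensional division algebra over $Q$. The elements of $D$ integral over $R$ form an order $\Delta$, which is a noncommutative discrete valuation ring; its one-sided fractional ideals are the powers of $\p:=\rad\Delta$ \cite[\S\S12--13]{Rei}. Let $S$ be a finite-dimensional left $D$-vector space and let
\[K_0\supseteq K_1\supseteq\cdots\supseteq K_n=\p K_0\]
be full $\Delta$-lattices in $S$. We call $\{x\in\End_DS\mid K_ix\subseteq K_i\text{ for all }i\}$ a \textbf{chain order}. By \cite[\S39]{Rei}, a finite product $\Gamma$ of chain orders is hereditary, and the non-zero submodules of an indecomposable $\Gamma$-lattice $L$ are the $L(\rad\Gamma)^i$. The same is true on the left. So $\Gamma/\pi^k\Gamma$ is an artinian serial ring, and each of its modules is a direct sum of modules of the form $L/L(\rad\Gamma)^i$ \cite[32.3]{AF}.

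\begin{lemma}\label{hered}
Let $\Gamma$ be a hereditary order and $J:=\rad\Gamma$.
\begin{enumerate}
\item Every $R$-free $\Gamma$-module is a direct sum of lattices, and so is projective.
\item Let $C\in\cTf_\Gamma$. If $P$ is projective and $P\to C$ induces an isomorphism $P/PJ\to C/CJ$ then $\wh P\to C$ is an isomorphism. If $R$ is complete then such a map $P\to C$ exists.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An $R$-free $\Gamma$-module $C$ embeds in $\Hom_R(\Gamma,C)$, which is a direct sum of copies of the projective lattice $\Hom_R(\Gamma,R)$. By Kaplansky's theorem \cite[2.24]{Lam}, a submodule of a free $\Gamma$-module is isomorphic to a direct sum of right ideals.

(2) As a directed union of lattices, $C$ is flat. So $C/C\pi$ is flat, and hence projective, over the artinian ring $\Gamma/\pi\Gamma$. Thus $P/P\pi\to C/C\pi$ is a map between projectives which is an isomorphism modulo the nilpotent radical. It is therefore an isomorphism, and so is $\wh P\to C$. If $R$ is complete then $\Gamma$ is semiperfect, so every semisimple $\Gamma$-module has the form $P/PJ$ with $P$ projective.
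\end{proof}

\section{Maranda's constant}\label{S-constant}

We begin with the classical inequality, whose proof makes no use of finite rank.

\begin{lemma}\label{jacobinski}
Let $\Gamma$ be a hereditary overorder of $\Lambda$ and let $z$ be central with $z\Gamma\subseteq\Lambda$. Then $z\Ext^1_\Lambda(F,-)=0$ for every $R$-free $\Lambda$-module $F$.
\end{lemma}
\begin{proof}
Let $q:P\to F$ be onto with $P$ free. For large $a$ we have $F\Gamma\subseteq F\pi^{-a}$, so $F\Gamma$ is $R$-free. By \ref{hered}, $q:P\Gamma\to F\Gamma$ has a section $\sigma$. The map $F\to P$, $x\mapsto\sigma(x)z$, composed with $q$ is multiplication by $z$.
\end{proof}

From here up to and including \ref{conductor}, $R$ is complete and $A:=Q\Lambda$ is semisimple. Let $\mathfrak a$ be the set of central elements of $\Lambda$ which annihilate $\Ext^1(L,-)$ for every \emph{irreducible} lattice $L$. We will construct a hereditary overorder $\Gamma$ with $\mathfrak a\Gamma\subseteq\Lambda$, one simple component of $A$ at a time.

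Fix a simple $A$-module $S$. Let $D:=\End_AS$, acting on the left, and let $\Delta$ and $\p$ be as in section \ref{S-prelim}. We identify the simple component $A_S\subseteq A$ belonging to $S$ with $\End_DS$. Let $\LL$ be the set of non-zero finitely generated $R$-submodules $L$ of $S$ such that $\Delta L\Lambda=L$. These are full lattices in $S$.

Choose $L\in\LL$ for each $S$. The product of the rings $\End_\Delta L$ is a hereditary overorder, so $\mathfrak a$ contains a power of $\pi$ by \ref{jacobinski}. The components in $A_S$ of elements of $\mathfrak a$ lie in the centre of $\Delta$. Let $\zeta\neq0$ be such a component of least valuation.

Put $S^\vee:=\Hom_D(S,D)$ and write $\langle s,\phi\rangle$ for the value of $\phi\in S^\vee$ at $s\in S$. We identify $S^\vee\otimes_DS$ with $A_S$ by the rule $t(\phi\otimes s)=\langle t,\phi\rangle s$.

\begin{lemma}\label{operator}
There is a map $\Phi:\LL\to\LL$ such that, for all $L,L'\in\LL$ and $\phi\in S^\vee$,
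\begin{enumerate}
\item $\phi\otimes L\subseteq\Lambda$ if and only if $\langle\Phi(L),\phi\rangle\subseteq\zeta\p$,
\item $\Phi(L+L')=\Phi(L)+\Phi(L')$ and $\Phi(\p L)=\p\Phi(L)$, and
\item $L\not\subseteq\Phi(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $A$-linear map $S\to A$ is $s\mapsto\phi\otimes s$ for a unique $\phi\in S^\vee$. So
\[L^*:=\{\phi\in S^\vee\mid\phi\otimes L\subseteq\Lambda\}\cong\Hom_\Lambda(L,\Lambda)\]
is a full lattice in $S^\vee$. It is stable under $\Lambda$ on the left and $\Delta$ on the right. Moreover $(L+L')^*=L^*\cap L'^*$ and $(\p L)^*=L^*\p^{-1}$.

For $K$ a full $\Delta$-lattice in $S$, put $K^\perp:=\{\phi\mid\langle K,\phi\rangle\subseteq\zeta\p\}$. If $K$ has $\Delta$-basis $(v_j)$, with dual basis $(\phi_j)$, then $K^\perp=\bigoplus_j\phi_j\zeta\p$. Hence $K\mapsto K^\perp$ is an anti-isomorphism from the poset of full $\Delta$-lattices in $S$ to the poset of those in $S^\vee$, and $(\p K)^\perp=K^\perp\p^{-1}$. Define $\Phi(L)$ by $\Phi(L)^\perp=L^*$, that is,
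\[\Phi(L):=\{s\in S\mid\langle s,L^*\rangle\subseteq\zeta\p\}.\]
It lies in $\LL$ because $\Lambda L^*=L^*$, and it satisfies (1) and (2).

Since $L$ is irreducible, multiplication by $\zeta$ on $L$ factors through a finitely generated free $\Lambda$-module. So there are $\phi_i\in L^*$ and $t_i\in L$ with $\zeta s=\sum_it_i(\phi_i\otimes s)$ for all $s\in L$. In other words, $\zeta=\sum_i\langle t_i,\phi_i\rangle$. If $L\subseteq\Phi(L)$ then $\zeta\in\zeta\p$, which is absurd.
\end{proof}

\begin{lemma}\label{chain}
There is a chain $K_0\supseteq\cdots\supseteq K_n=\p K_0$ in $\LL$ such that $\Phi(K_i)\subseteq K_{i+1}$ for $0\leq i<n$.
\end{lemma}
\begin{proof}
First we note that for each $L\in\LL$ there is $c\geq0$ such that
\begin{equation}\label{dichotomy}
\text{every $K\in\LL$ satisfies $K\subseteq\p L$ or $K\supseteq L\pi^c$.}
\end{equation}
Indeed, choose $c$ with $\pi^c\End_\Delta L\subseteq\Lambda$. If $s\in K\setminus\p L$ then $s=dv$, where $v$ is part of a $\Delta$-basis of $L$ and $d^{-1}\in\Delta$. So $s\End_\Delta L=dL\supseteq L$, and $K\supseteq s\Lambda\supseteq L\pi^c$.

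Now fix $L$ and $c$, and let $j\geq1$. If $L\subseteq\Phi^j(L)$ then $K:=L+\Phi(L)+\cdots+\Phi^{j-1}(L)$ satisfies $K\subseteq\Phi(K)$, contrary to \ref{operator}. So $\Phi^j(L)\pi^c$ does not contain $L\pi^c$, and \eqref{dichotomy} gives $\Phi^j(L)\subseteq L\pi^{-c}$.

It follows that $N_i:=\sum_{j\geq i}\Phi^j(L)$ belongs to $\LL$ and is equal to all sufficiently long finite partial sums. Hence $\Phi(N_i)=N_{i+1}$. By \ref{operator}(3), the chain $N_0\supseteq N_1\supseteq\cdots$ is strictly descending. Its terms therefore cannot all contain a fixed full lattice. Applying \eqref{dichotomy} to $N_0$, we find $n$ with $N_n\subseteq\p N_0$. Put $K_i:=N_i+\p N_0$. Then $K_n=\p K_0$ and $\Phi(K_i)=N_{i+1}+\p N_1\subseteq K_{i+1}$.
\end{proof}

\begin{proposition}\label{conductor}
There is an overorder $\Gamma$ of $\Lambda$, which is a product of chain orders, such that $\mathfrak a$ is the set of central elements $z$ with $z\Gamma\subseteq\Lambda$.
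\end{proposition}
\begin{proof}
Let $\Gamma_S\subseteq A_S$ be the chain order given by \ref{chain}, and let $\Gamma:=\prod_S\Gamma_S$. The $K_i$ are $\Lambda$-modules, so $\Lambda\subseteq\Gamma$.

We claim that $\zeta\Gamma_S\subseteq\Lambda$. Choose a $\Delta$-basis $(v_j)$ of $K_0$ such that each subspace $K_i/\p K_0$ is spanned by the images of some of the $v_j$, and let $(\phi_j)$ be the dual basis. For $x\in\Gamma_S$ we have
\[\zeta x=\sum_j\phi_j\zeta\otimes v_jx.\]
Given $j$, let $i$ be such that $v_j\in K_i\setminus K_{i+1}$. Then $v_jx\in K_i$ and
\[\langle\Phi(K_i),\phi_j\zeta\rangle\subseteq\langle K_{i+1},\phi_j\rangle\zeta\subseteq\zeta\p.\]
By \ref{operator}(1), $\phi_j\zeta\otimes v_jx\in\Lambda$. This proves the claim.

The centre of $\Delta$ is contained in $\Gamma_S$, so $\mathfrak a\Gamma_S\subseteq\zeta\Gamma_S$ by the choice of $\zeta$. Hence $\mathfrak a\Gamma\subseteq\Lambda$. The other inclusion is \ref{jacobinski}.
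\end{proof}

We now allow $R$ and $\Lambda$ to be arbitrary again.

\begin{theorem}\label{formula}
Maranda's constant is the least $l\geq0$ such that $\pi^l\Gamma\subseteq\Lambda$ for some hereditary overorder $\Gamma$ of $\Lambda$. It is finite if and only if $Q\wh\Lambda$ is semisimple.
\end{theorem}
\begin{proof}
By \ref{jacobinski}, any such $l$ is at least $k_0$. Suppose that $k_0$ is finite. By \ref{completek0} and \ref{conductor}, $Q\wh\Lambda$ is semisimple and $\wh\Lambda$ has a hereditary overorder $\Gamma'\subseteq\pi^{-k_0}\wh\Lambda$. Then $\Gamma:=\Gamma'\cap Q\Lambda$ is an order between $\Lambda$ and $\pi^{-k_0}\Lambda$ with completion $\Gamma'$, and it is hereditary by \ref{completek0}. Conversely, if $Q\wh\Lambda$ is semisimple then $\wh\Lambda$ has a hereditary overorder, so $k_0(\wh\Lambda)=k_0$ is finite.
\end{proof}

\section{Maranda's functor on complete modules}\label{S-functor}

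In this section $k_0$ is finite and $\Gamma$ is a hereditary overorder of $\Lambda$ with $\pi^{k_0}\Gamma\subseteq\Lambda$. Once $k\geq1$ is given, a bar denotes reduction modulo $\pi^k$ of a module, an element or a map.

We first compare $R$-free modules with complete ones. The next lemma is a variant of P\v{r}\'{\i}hoda's theorem \cite{Pri} that projective modules are determined by their radical factors. In our situation it has a short proof.

\begin{lemma}\label{prihoda}
Let $k\geq1$ and let $P,P'$ be projective $\Gamma$-modules. Every isomorphism $\theta:\ov P\to\ov{P'}$ lifts to an isomorphism $P\to P'$.
\end{lemma}
\begin{proof}
Lift $\theta$ and $\theta^{-1}$ to homomorphisms $f$ and $g$. Given $x\in P$, use \ref{hered} to write $P=L\oplus B$ with $L$ a lattice containing $x$, and let $q:P\to L$ be the projection. The endomorphism $qgf|_L$ is the identity modulo $\pi^k$, so it is invertible by Nakayama's lemma. Hence $P'=f(L)\oplus B'$ with $B':=\ker qg$, and $f:L\to f(L)$ is an isomorphism lifting $\theta|_{\ov L}$. Moreover $\ov{B'}=\ker\ov q\theta^{-1}=\theta(\ov B)$. So the construction can be repeated for $B$ and $B'$, in either direction. If $P$ and $P'$ are countably generated, apply it alternately to the components, in the current complements, of generators of $P$ and of $P'$. The union of the resulting partial isomorphisms is the required lift.

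In general, fix decompositions of $P$ and $P'$ into lattices. Each summand is carried by $\theta$, or by $\theta^{-1}$, into a finite sum of summands on the other side. Closing up under this relation gives continuous well-ordered chains of subsums $(P_\alpha)$ and $(P'_\alpha)$, running from $0$ to $P$ and $P'$, with $\theta(\ov{P_\alpha})=\ov{P'_\alpha}$ and with $P_{\alpha+1}=P_\alpha\oplus B_\alpha$ and $P'_{\alpha+1}=P'_\alpha\oplus B'_\alpha$ for countably generated $B_\alpha,B'_\alpha$. The component $\ov{B_\alpha}\to\ov{B'_\alpha}$ of $\theta$ is an isomorphism. Lift it to an isomorphism, and lift the component $\ov{B_\alpha}\to\ov{P'_\alpha}$ arbitrarily. By transfinite induction, the lift of $\theta$ so obtained maps each $P_\alpha$ isomorphically onto $P'_\alpha$.
\end{proof}

\begin{proposition}\label{free}
Let $F,F'$ be $R$-free $\Lambda$-modules.
\begin{enumerate}
\item If $\wh F\cong\wh{F'}$ then $F\cong F'$.
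\item If $R$ is complete then every $M\in\cTf_\Lambda$ is the completion of an $R$-free $\Lambda$-module.
\item If $R$ is complete and $F$ is indecomposable then $\wh F$ is indecomposable.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $k:=k_0+1$.

(1) The $\Gamma$-modules $P:=F\Gamma$ and $P':=F'\Gamma$ are $R$-free, hence projective. An isomorphism $\wh F\to\wh{F'}$ extends to an isomorphism $\wh P\to\wh{P'}$. This induces an isomorphism $\ov P\to\ov{P'}$ carrying $F/P\pi^k$ onto $F'/P'\pi^k$. The lift given by \ref{prihoda} carries $F$ onto $F'$.

(2) By \ref{hered}, $M\Gamma=\wh P$ for a projective $\Gamma$-module $P$. The $\Lambda$-module $P\cap M$ is $R$-free and contains $P\pi^k$. Since $\wh P=P+\wh P\pi^k$ and $\wh P\pi^k\subseteq M$, its completion is $(P\cap M)+\wh P\pi^k=M$.

(3) If $\wh F=M_1\oplus M_2$, write $M_i=\wh{F_i}$ using (2). Then $F\cong F_1\oplus F_2$ by (1).
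\end{proof}

The following proposition replaces \cite[3.2]{Gre}. The appearance of $N^\circ$, rather than $N$, means that it still has content when $k=k_0$.

\begin{proposition}\label{lifting}
Let $M,N\in\cTf_\Lambda$ and $k\geq\max(k_0,1)$. For each homomorphism $g:\ov M\to\ov N$ there is a homomorphism $h:M\to N$ such that the image of $g-\ov h$ is contained in $N^\circ\pi^{k-k_0}/N\pi^k$.
\end{proposition}
\begin{proof}
Completing $R$, $\Lambda$ and $\Gamma$ changes nothing in the statement, so we may assume that $R$ is complete. Write $M=\wh F$ with $F$ $R$-free, so that $\ov F=\ov M$. Let $q:P\to F$ be onto with $P$ a free $\Lambda$-module, and choose $f:P\to N$ with $\ov f=g\ov q$. As in \ref{jacobinski}, $q:P\Gamma\to F\Gamma$ has a section $\sigma$. Let $K$ be its kernel.

Since $K\pi^{k_0}\subseteq P\cap\ker q$, we have $f(K)\pi^{k_0}\subseteq N\pi^k$. So $f(K)\pi^{k_0-k}$ is a $\Gamma$-submodule of $N$, and $f(K)\subseteq N^\circ\pi^{k-k_0}$. For $x\in P$,
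\[f(x)-f\sigma q(x)=f(x-\sigma q(x))\in N^\circ\pi^{k-k_0}.\]
Thus $f\sigma$ maps $F$ into $N$, and its extension $h$ to $M$ is as required.
\end{proof}

\begin{theorem}\label{main}
Let $k\geq k_0+1$ and let $M,N\in\Tf_\Lambda$.
\begin{enumerate}
\item $\ov M\cong\ov N$ if and only if $\wh M\cong\wh N$. If $M$ and $N$ are both complete, or both $R$-free, this is equivalent to $M\cong N$.
\item If $\ov M=\bigoplus_iX_i$ then there are $M_i\in\cTf_\Lambda$ such that $\ov{M_i}\cong X_i$ and $\wh M$ is isomorphic to the completion of $\bigoplus_iM_i$.
\item Suppose that $M$ is complete, or that $R$ is complete and $M$ is $R$-free. If $M$ is indecomposable then so is $\ov M$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $g:\ov M\to\ov N$ be an isomorphism. By \ref{lifting}, some $h:\wh M\to\wh N$ agrees with $g$ modulo $\pi$, and so is an isomorphism. The converse is clear, and the $R$-free case follows from \ref{free}(1).

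(2) We may assume that $M$ is complete. Let $e\in\End\ov M$ be the projection onto $X_i$. By \ref{lifting}, some $h\in\End M$ agrees with $e$ modulo $\pi$. Then $h^2-h\in\pi\End M$, so by \ref{idempotents} we may take $h$ to be idempotent. The map $v:=e\ov h+(1-e)(1-\ov h)$ satisfies $ev=v\ov h$. It is invertible, because $1-v$ has image in $\ov M\pi$ and is therefore nilpotent. So $M_i:=h(M)$ has $\ov{M_i}\cong X_i$. Now apply (1) to $M$ and $\bigoplus_iM_i$.

(3) This follows from (2) and \ref{free}(3).
\end{proof}

\section{The optimal exponent}\label{S-optimal}

The statements \Iso{k} and \Dec{k} of the introduction depend only on $\wh\Lambda$. So, for the whole of this section, $R$ is complete. Note that, by \ref{free}(1), \Iso{k} implies the same statement for $R$-free modules over the original ring.

\subsection{Exponents below Maranda's constant}

The following is straightforward and may be folklore. We allow $k_0=\infty$.

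\begin{proposition}\label{below}
If $1\leq k<k_0$ then \Iso{k} and \Dec{k} both fail for lattices.
\end{proposition}
\begin{proof}
Choose lattices $L,N$, with $L$ indecomposable, and $\xi\in\Ext^1(L,N)$ such that $\pi^k\xi\neq0$. Let
\[0\longrightarrow N\longrightarrow M\stackrel{q}{\longrightarrow}L\longrightarrow0\]
represent $\pi^k\xi$. This sequence splits over $R$, so its reduction is exact. The image of $\pi^k\xi$ in $\Ext^1(L,\ov N)$ is zero, so $N\to\ov N$ extends to $M$ and the reduced sequence splits. Thus $\ov M\cong\ov N\oplus\ov L$. By Miyata's theorem \cite{Miy}, a short exact sequence of finitely generated $\Lambda$-modules splits if its middle term is isomorphic to the direct sum of its end terms. So $M\not\cong N\oplus L$.

Suppose that \Dec{k} holds for lattices. Then $\End\ov L$ is local, so $\ov q$ restricts to a split epimorphism on $\ov{M'}$ for some indecomposable summand $M'$ of $M$. As $\ov{M'}$ is indecomposable, this restriction is an isomorphism. Hence so is $q|_{M'}$, contradicting $\pi^k\xi\neq0$.
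\end{proof}

\subsection{The exponent $k_0$}

In this subsection $1\leq k=k_0<\infty$. Using \ref{conductor}, fix an overorder $\Gamma$ which is a product of chain orders and has $\mathfrak c:=\pi^k\Gamma\subseteq\Lambda$. Let $J:=\rad\Gamma$ and fix $m$ with $J^m\subseteq\pi^{2k}\Gamma$. For $M\in\Tf_\Lambda$ we then have $MJ^m\subseteq M\pi^k$ and
\[M^\circ/M\pi^k=\{x\in\ov M\mid x\mathfrak c=0\}.\]
So \ref{lifting} says that every map $\ov M\to\ov N$, for $M,N\in\cTf_\Lambda$, lifts modulo the ideal of maps whose image is annihilated by $\mathfrak c$.

By analogy with Butler's reduced lattices \cite{But}, we call $M$ \textbf{$\Gamma$-reduced} if $M^\circ\subseteq MJ$. For such an $M\in\cTf_\Lambda$, consider the ideal
\[I(M):=\{f\in\End M\mid f(M)\subseteq M^\circ\}.\]
It contains $\pi^k$, and its elements map $MJ^i$ into $MJ^{i+1}$. So $I(M)^m\subseteq\pi^k\End M$ and \ref{idempotents} applies to $I(M)$.

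\begin{lemma}\label{split}
Every $M\in\cTf_\Lambda$ has a decomposition $M=M_0\oplus\wh P$ with $M_0$ $\Gamma$-reduced and $P$ a projective $\Gamma$-module. In particular, if $M$ is indecomposable then it is $\Gamma$-reduced or a $\Gamma$-lattice.
\end{lemma}
\begin{proof}
Let $V$ be the image of $M^\circ$ in the semisimple $\Gamma$-module $M\Gamma/MJ$ and let $V'$ be a complement. Choose projective $\Gamma$-modules and maps $P\to M^\circ$ and $P'\to M\Gamma$ inducing isomorphisms $P/PJ\to V$ and $P'/P'J\to V'$. By \ref{hered}, $M\Gamma=\wh P\oplus\wh{P'}$. Since $\wh P=P+\wh P\pi^k\subseteq M$, we get $M=M_0\oplus\wh P$, where $M_0:=M\cap\wh{P'}$, and $M_0\Gamma=\wh{P'}$. The image of $M_0^\circ$ in $M\Gamma/MJ$ lies in $V\cap V'=0$. So $M_0^\circ\subseteq MJ\cap\wh{P'}=M_0J$. The last statement holds because $P$ is a direct sum of lattices.
\end{proof}

The next two propositions are the two halves of Maranda's theorem at the exponent $k_0$, valid for every order. Let $W$ be the finite length $\Lambda$-module $\bigoplus_{i=1}^m\Gamma/J^i$.

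\begin{proposition}\label{critiso}
Let $M=M_0\oplus\wh P$ and $N=N_0\oplus\wh{P'}$ be decompositions as in \ref{split}. If $\ov M\cong\ov N$ then $M_0\cong N_0$.
\end{proposition}
\begin{proof}
Apply \ref{lifting} to an isomorphism and its inverse. This gives $h:M\to N$ and $h':N\to M$ such that $1-h'h$ has image in $M^\circ$ and $1-hh'$ has image in $N^\circ$. Let $h_0:M_0\to N_0$ and $h'_0:N_0\to M_0$ be their components. The component $M_0\to M_0$ of $h'h$ is the sum of $h'_0h_0$ and a map factoring through $\wh{P'}$. The latter has image in $M_0^\circ$, since $\wh{P'}$ is a $\Gamma$-module. So $h'_0h_0\in1+I(M_0)$ is invertible. By symmetry, so is $h_0h'_0$.
\end{proof}

\begin{proposition}\label{critind}
Let $M\in\cTf_\Lambda$.
\begin{enumerate}
\item If $M$ is indecomposable and $\ov M=X\oplus Y$ then $X\mathfrak c=0$ or $Y\mathfrak c=0$.
\item A non-zero summand $Y$ of $\ov M$ with $Y\mathfrak c=0$ has an indecomposable summand in common with $W$.
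\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $M$ is a $\Gamma$-lattice then $\ov M\mathfrak c=0$. So assume that $M$ is $\Gamma$-reduced. Apply \ref{lifting} to the projection $e$ onto $X$, obtaining $h\in\End M$. Then $h^2-h\in I(M)$. By \ref{idempotents}, $h$ is congruent modulo $I(M)$ to an idempotent, which must be $0$ or $1$. So $e$ or $1-e$ has image in $M^\circ/M\pi^k$.

(2) We have $Y\subseteq M^\circ/M\pi^k$, and a projection $\ov M\to Y$ vanishes on $M\mathfrak c/M\pi^k$. So the identity of $Y$ factors through $V:=M^\circ/M\mathfrak c$. Now $V$ is a module over the serial ring $\Gamma/\mathfrak c$, and hence is a direct sum of modules $L/LJ^i$ with $L$ an indecomposable $\Gamma$-lattice and $i\leq m$. As a $\Lambda$-module, $V$ is therefore a direct sum of indecomposable summands of $W$. These have local endomorphism rings. By Azumaya's theorem \cite[12.6]{AF}, each non-zero summand of $V$ has a summand isomorphic to one of them.
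\end{proof}

It remains to find out which summands of $W$ occur in reductions of $\Gamma$-reduced modules.

\begin{definition}\label{testlattice}
Let $u_1,\ldots,u_t$ generate $J$ as a left $\Lambda$-module, and let $u:=(u_1,\ldots,u_t)\in(Q\Lambda)^t$. Define $\Lambda$-lattices
\[U:=\Lambda^t+u\Gamma\qquad\text{and}\qquad\Theta:=\Gamma\oplus U\oplus\Omega W.\]
Let $E_1,\ldots,E_s$ represent the isomorphism types of indecomposable summands of $\Theta$, numbered so that $E_1,\ldots,E_r$ are the indecomposable $\Gamma$-lattices.
\end{definition}

\begin{lemma}\label{detect}
Let $M\in\Tf_\Lambda$ be $\Gamma$-reduced. If an indecomposable module $Y$ is a summand of both $W$ and $\ov M$ then it is a summand of $\ov{E_j}$ for some $j>r$.
\end{lemma}
\begin{proof}
Suppose not. We show, by induction on $i\geq0$, that there are an indecomposable $\Gamma$-lattice $L$ and maps $\alpha:Y\to\ov L$ and $f:L\to M$ such that $\ov f\alpha$ is a split monomorphism and $\alpha(Y)$ lies in the image of $LJ^i$. For $i=m$ this gives $\alpha=0$, a contradiction.

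Both steps use the following observation. Let $N$ be a summand of $\Theta$ and suppose that a composite $Y\to\ov N\to\ov M$ is a split monomorphism. Decompose $N$ into indecomposables. As $\End Y$ is local, one of the resulting composites $Y\to\ov L\to\ov M$ is a split monomorphism. Then $Y$ is a summand of $\ov L$, so by our assumption $L$ is a $\Gamma$-lattice.

Let $\beta:Y\to\ov M$ be a split monomorphism and let $q:P\to Y$ be a projective cover. Its kernel $\Omega Y$ is a summand of $\Omega W$ and contains $P\pi^k$. Lift $\beta q$ to $b:P\to M$. Then $b(\Omega Y)\subseteq M\pi^k$, so $f:=\pi^{-k}b$ maps $\Omega Y$ into $M$. Define $\eta:Y\to\ov{\Omega Y}$ by $\eta(q(x)):=x\pi^k+(\Omega Y)\pi^k$. Then $\ov f\eta=\beta$, and the observation gives the case $i=0$.

Now let $L,\alpha,f$ be given for $i$. Regard $L$ as a summand of $\Gamma$ and extend $f$ to $\Gamma$. Then $f(1)\in M^\circ\subseteq MJ$, so $f(1)=\sum_jx_ju_j$ for some $x_j\in M$. Let $f':(Q\Lambda)^t\to QM$ be the $Q\Lambda$-linear map sending the $j$th basis vector to $x_j$. It sends $u\gamma$ to $f(\gamma)$ for $\gamma\in\Gamma$, and so it maps $U$ into $M$. Hence $f=f'\iota$ on $L$, where $\iota:L\to U$ is $\gamma\mapsto u\gamma$. Since $u\in UJ$, we have $\iota(LJ^i)\subseteq UJ^{i+1}$. The observation, applied to $\ov\iota\alpha:Y\to\ov U$ and $\ov{f'}$, gives the case $i+1$.
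\end{proof}

For $Y$ indecomposable of finite length and $X$ any module, the maps $Y\to X$ which are not split monomorphisms form an $\End Y$-submodule of $\Hom(Y,X)$. The quotient is a vector space over $\End Y/\rad\End Y$, and we write $\mu_Y(X)$ for its dimension. A map from $Y$ to a direct sum has finitely many non-zero components, and is a split monomorphism exactly when one of them is. So $\mu_Y$ is additive over arbitrary direct sums.

\begin{theorem}\label{critical}
Let $1\leq k=k_0<\infty$.
\begin{enumerate}
\item \Dec{k} holds if and only if $\ov{E_j}$ is indecomposable for all $j\leq s$.
\item \Iso{k} holds if and only if, for each $i\leq r$, some indecomposable summand of $\ov{E_i}$ is not a summand of $\ov{E_j}$ for any $j\neq i$. If \Iso{k} fails then it fails for pure-injective modules.
\item \Iso{k} holds for lattices if and only if $\ov{E_1},\ldots,\ov{E_r}$ are linearly independent in the split Grothendieck group of finite length modules.
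\end{enumerate}
\end{theorem}
\begin{proof}
(1) The condition is clearly necessary. Assume it, and suppose that $M\in\cTf_\Lambda$ is indecomposable while $\ov M$ is not. Then $M$ is none of $E_1,\ldots,E_r$, so it is $\Gamma$-reduced. By \ref{critind}, $\ov M$ and $W$ share an indecomposable summand $Y$ with $Y\mathfrak c=0$. By \ref{detect} and our assumption, $Y\cong\ov{E_j}$ for some $j>r$. But $\ov{E_j}\mathfrak c=0$ means that $E_j^\circ=E_j$, which is false for $j>r$.

(2) Suppose that for each $i\leq r$ there is such a summand $Y_i$ of $\ov{E_i}$. Since $\ov{E_i}$ is a summand of $W$, so is $Y_i$. Let $M=M_0\oplus\wh P$ be as in \ref{split} and write $P=\bigoplus_{i\leq r}E_i^{(\kappa_i)}$. By \ref{detect}, $\mu_{Y_i}(\ov{M_0})=0$. Hence
\[\mu_{Y_i}(\ov M)=\kappa_i\cdot\mu_{Y_i}(\ov{E_i}),\]
where the last factor is a positive integer. So $\ov M$ determines each cardinal $\kappa_i$. It determines $M_0$ by \ref{critiso}, and therefore \Iso{k} holds.

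Suppose instead that the condition fails for $i$, and put $E:=\bigoplus_{j\neq i}E_j$. Then $\ov E^{\,n}\cong\ov{E_i}\oplus X$ for some $n\geq1$ and some $X$. The modules $M:=E^{\N}$ and $M\oplus E_i$ are complete and pure-injective, and
\[\ov M\cong\ov{E_i}^{\,\N}\oplus X^{\N}\cong\ov M\oplus\ov{E_i}.\]
Since $M\cong E\otimes_RR^{\N}$, each finitely generated submodule of $M$ is contained in a submodule isomorphic to a finite power of $E$. By the Krull--Schmidt theorem, $E_i$ is not a summand of such a power, and hence is not a summand of $M$. So $M\not\cong M\oplus E_i$.

(3) A linear relation gives two non-isomorphic $\Gamma$-lattices with isomorphic reductions. Conversely, let $M=M_0\oplus P$ and $N=N_0\oplus P'$ be lattices, decomposed as in \ref{split}, with $\ov M\cong\ov N$. By \ref{critiso}, $M_0\cong N_0$. Cancelling finite length modules gives $\ov P\cong\ov{P'}$, and linear independence gives $P\cong P'$.
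\end{proof}

\begin{cor}\label{transfer}
If the reductions modulo $\pi^{k_0}$ of the indecomposable lattices are indecomposable and pairwise non-isomorphic then \Iso{k_0} and \Dec{k_0} hold.
\end{cor}
\begin{proof}
The conditions in (1) and (2) of \ref{critical} are satisfied.
\end{proof}

Taken alone, \Iso{k_0} does not pass from lattices to pure-injective modules.

\begin{example}\label{gap}
Let $K$ be a field, $R:=K[[t^3]]$, $\pi:=t^3$ and $\Lambda:=K[[t^3,t^4,t^5]]$. Then $\Gamma=K[[t]]$, $k_0=1$ and $r=1$. By \ref{critical}(3), lattices are determined by their reductions modulo $\pi$. Here $\ov\Gamma\cong K^3$ is semisimple. The reduction of the lattice $L:=K[[t^2,t^3]]$ has basis $1,t^2,t^4$, and $t^2$ spans a summand isomorphic to $K$. As in the proof of \ref{critical}(2), $L^{\N}$ and $L^{\N}\oplus\Gamma$ are non-isomorphic pure-injective modules with isomorphic reductions modulo $\pi$.
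\end{example}

\subsection{Group rings}

Let $R$ have characteristic $0$ and residue characteristic $p$, let $G$ be a finite group whose order $n$ is divisible by $p$, and let $\Lambda:=RG$. For lattices $M$ and $N$, the group $G$ acts on $H:=\Hom_R(M,N)$ by $(xf)(a):=f(ax)x^{-1}$. The maps $\Tr f:=\sum_{x\in G}xf$ factor through the projective lattice $N\otimes_RRG$, and $\Tr1=n$. On the other hand, an endomorphism of the trivial lattice $R$ which factors through a free module is divisible by $n$. So $\pi^{k_0}R=nR$, as is well known. In this subsection bars denote reduction modulo $n$.

We have $\Hom_\Lambda(\ov M,\ov N)=\ov H^{\,G}$. Let $\mathcal B(M,N)$ be the set of sums $\sum_{x\in G}c(x)$, where $c:G\to\ov H$ is a $1$-cocycle. These sums are $G$-invariant, because $yc(x)=c(yx)-c(y)$ and $n\ov H=0$. They are closed under addition and under composition, on either side, with $\Lambda$-homomorphisms between reductions of lattices.

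\begin{lemma}\label{cocycles}
Let $M,N$ be lattices.
\begin{enumerate}
\item For each $g\in\Hom_\Lambda(\ov M,\ov N)$ there is $h\in\Hom_\Lambda(M,N)$ with $\ov h-g\in\mathcal B(M,N)$.
\item Suppose that $p$ is odd or $4\mid n$. If $M$ is indecomposable and not projective then $\mathcal B(M,M)\subseteq\rad\End\ov M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Lift $g$ to $f\in H$. Then $c(x):=(xf-f)/n$ is a cocycle with values in $H$, and $h:=f+\sum_xc(x)=n^{-1}\Tr f$ is $G$-invariant.

(2) Here $H=\End_RM$. Let $b=\sum_xc(x)$ and $b'=\sum_xc'(x)$ be elements of $\mathcal B(M,M)$. The cup product $\omega(x,y):=c(x)\circ xc'(y)$ satisfies
\[x\omega(y,z)-\omega(xy,z)+\omega(x,yz)-\omega(x,y)=0.\]
Let $\nu(z):=\sum_x\omega(x,z)$; this is the Nakayama map familiar from class field theory. Summing the identity over $y$ shows that $\nu(z)$ is $G$-invariant. Summing it over $x$ gives
\[\nu(y)+\nu(z)-\nu(yz)=\Tr\omega(y,z).\]
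So $\nu$ induces a homomorphism from $G$ to the additive group of $\End\ov M/I$, where $I$ is the ideal $\Tr\ov H+p\End\ov M$. Its image $V$ is an elementary abelian $p$-group. Since $b'$ is invariant, $\sum_z\nu(z)=bb'$. Therefore
\[bb'+I=\frac{n}{|V|}\sum_{v\in V}v.\]
The last sum vanishes unless $|V|=2$. In that case $p=2$ and $n/|V|$ is even. Thus $\mathcal B(M,M)^2\subseteq I$.

Each element of the ideal $\Tr\ov H$ is the reduction of an endomorphism of $M$ which factors through a projective lattice. By the hypotheses on $M$, this endomorphism lies in $\rad\End M$, so it is nilpotent modulo $n$. The central element $p$ is also nilpotent on $\ov M$. Hence $I\subseteq\rad\End\ov M$. The semisimple ring $\End\ov M/\rad\End\ov M$ has no non-zero nilpotent ideals, and the result follows.
\end{proof}

\begin{theorem}\label{groups}
If a Sylow $p$-subgroup of $G$ has order greater than $2$ then \Iso{k_0} and \Dec{k_0} hold for $RG$. Otherwise \Iso{k_0} fails.
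\end{theorem}
\begin{proof}
Suppose that $p$ is odd or $4\mid n$, and let $M,N$ be indecomposable lattices. If $M$ is projective then every map from $\ov M$ to the reduction of a lattice lifts. So $\End\ov M$ is local, and $\ov M\cong\ov N$ implies $M\cong N$.

If $M$ is not projective then, by \ref{cocycles}, the local ring $\End M$ maps onto $\End\ov M/\rad\End\ov M$. So $\ov M$ is indecomposable. Given an isomorphism $g:\ov M\to\ov N$, choose $h$ as in \ref{cocycles}(1). Then $g^{-1}\ov h\in1+\mathcal B(M,M)$ is invertible, so $h$ is an isomorphism. Now apply \ref{transfer}.

If $p=2$ and $n\equiv2\pmod4$ then the sign of the regular permutation representation is a non-trivial character of $G$. The corresponding lattice of rank $1$ is not trivial, but it becomes trivial modulo $nR=2R$.
\end{proof}

\section{Pure-injective hulls and stable tubes}\label{S-tubes}

In this section $R$ is complete and $Q\Lambda$ is separable. Consider a stable tube in the Auslander--Reiten quiver of the category of $\Lambda$-lattices. As in \cite[\S4]{Gre}, label its lattices $S_i[j]$, with $j\geq1$ and $i$ read modulo the rank of the tube. Any irreducible map $u:S_i[j]\to S_i[j+1]$ is part of an almost split sequence
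\[0\longrightarrow S_i[j]\xrightarrow{\binom{u}{v}}S_i[j+1]\oplus S_{i+1}[j-1]\xrightarrow{(v'\ u')}S_{i+1}[j]\longrightarrow0,\]
where $S_{i+1}[0]:=0$. We need two standard consequences, both proved by induction on $j$.

First, $u$ is injective and its cokernel is a lattice, because $u$ and $u'$ have isomorphic kernels and isomorphic cokernels. Second, if $l>j$ then every map $w:S_i[j]\to S_{i'}[l]$ factors through $u$. Indeed, $w=au+bv$ for some $a,b$ since the sequence is almost split, and $b=b'u'$ by induction (with $b'=0$ if $j=1$). So $w=(a-b'v')u$.

Fix $i$, write $S[j]:=S_i[j]$, and let $T$ be the direct limit of a ray of irreducible maps $S[1]\to S[2]\to\cdots$. Gregory showed in \cite[\S4]{Gre} that $\wh T$ is the pure-injective hull of $T$. The following theorem answers \cite[Question 1]{Gre}.

\begin{theorem}\label{tubes}
The module $\wh T$ is indecomposable. It is therefore a point of the torsion-free part of the Ziegler spectrum of $\Lambda$.
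\end{theorem}
\begin{proof}
The inclusions $S[j]\subseteq S[j+1]$ split over $R$, so $T$ is $R$-free. By \ref{free}(3), it suffices to show that $T$ is indecomposable.

Suppose that $e\in\End T$ is an idempotent other than $0$ and $1$. Choose $j$ such that $S[j]$ has non-zero intersection with both $\ker e$ and $\ker(1-e)$, and choose $l\geq j$ with $e(S[j])\subseteq S[l]$. By the factorisation property above, $e|_{S[j]}$ extends to an endomorphism $e'$ of $S[l]$. Neither $e'$ nor $1-e'$ is injective. This is impossible, since $\End S[l]$ is local.
\end{proof}

\begin{remark}\label{notpi}
The completion of $\bigoplus_jS[j]$ is not pure-injective. Otherwise its reduction $X:=\bigoplus_j\ov{S[j]}$ modulo $\pi^{k_0+1}$ would be pure-injective, and the canonical pure-exact sequence $0\to X\to X\to\ov T\to0$ would split. But $\ov T$ has infinite length and is indecomposable by \ref{main} and \ref{tubes}, so Azumaya's theorem shows that it is not a summand of $X$.
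\end{remark}

\end{document}
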